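\documentclass[aps,prl,twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Strong Triad Enhancement in Faraday Waves Via a High-Frequency Carrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For Faraday waves with small damping $\gamma$, the known pattern-enhancing triads add only ${\cal O}(\gamma)$ to the cubic cross-coupling coefficient, unless a second mode is nearly unstable. We remove this limitation with a modulated high-frequency carrier, which cancels the unwanted instability tongues but not the triad coupling. For the Zhang-Vi\~nals equations we obtain the resulting coefficient in closed form. It can be made of order $\gamma^{-\beta}$ for any $\beta<1$, while every mode outside an ${\cal O}(\gamma)$ neighborhood of the critical circle keeps at least half of its damping. Five forcing frequencies suffice for $\beta<1/3$. No periodic forcing with such a stability margin can exceed order $\gamma^{-1}$.
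\end{abstract}

\maketitle

A liquid layer develops standing surface waves when it is vibrated vertically with sufficient strength \cite{Far}. Vibration at several frequencies yields quasipatterns and superlattices \cite{EF,KPG,AF}. Their selection is attributed to resonant triads, in which two critical waves interact through a damped one \cite{ZV,STS}. Such a triad adds a term $b_{\rm res}$ to the cross-coupling coefficient of the critical waves, and favors the angle between them if $b_{\rm res}>0$.

Porter, Topaz and Silber \cite{PTS} tabulated $b_{\rm res}$ for small damping $\gamma$ and up to three forcing frequencies, and then for any number \cite{TPS}. Their predictions have been tested in experiments \cite{DU}, against the Navier-Stokes equations \cite{SP}, and in a model equation \cite{RS}. If frequency $m$ drives the critical waves, a second frequency $n>m$ gives $b_{\rm res}\sim|f_n|^2/\gamma>0$ through the mode of frequency $\Omega=n-m$. But $f_n$ also pumps waves of frequency $n/2$, which become unstable unless $f_n={\cal O}(\gamma)$. Every enhancing entry in the tables is therefore ${\cal O}(\gamma)$, the size of the nonresonant background. Forcing the damped mode at $2\Omega$ gives an unbounded gain only if that mode is taken to its own threshold, and weak damping of the slaved modes severely limits the range of the amplitude equations \cite{RS}.

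In this Letter we raise the enhancement from order $\gamma$ to order $\gamma^{-\beta}$, for any $\beta<1$, at a fixed stability margin. We also show that the exponent cannot exceed one. The idea is to pump at frequency $n$ in two ways. Direct forcing enters the squared wave frequency with a factor $k$, whereas the envelope of a fast carrier enters with a factor $k^2$. The two pumps can cancel at the wave number that would become unstable and still act on the triad. The averaged effect of fast vibration on a free surface is well known \cite{Wolf,Lyu,Ilin}. So are closed instability intervals of Hill's equation \cite{MW}, and the quadratic invariant that we use \cite{Lewis}. Waveforms have been designed before to shape Faraday neutral curves \cite{Huepe}, and the cancellation resembles leakage suppression in qubit control \cite{Motzoi}. What we add is their combination into a triad pump, with the stability bound (\ref{eq:A}), the formula (\ref{eq:B}), and the orders in Table~\ref{tab}.

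We work with the Zhang-Vi\~nals equations \cite{ZV} for the surface height $h$ and surface potential $\Phi$ of a deep fluid. They can be written as
\begin{align}
\partial_t h&=\gamma\nabla^2h+\frac{\delta H}{\delta\Phi},\qquad
\partial_t\Phi=\gamma\nabla^2\Phi-\frac{\delta H}{\delta h},\nonumber\\
H&=\tfrac12\int\big\{\Phi D\Phi+[G+F(t)]h^2+\Gamma|\nabla h|^2\nonumber\\
&\qquad\quad+h[|\nabla\Phi|^2-(D\Phi)^2]\big\}\,d{\bf x}+H_4 .
\end{align}
Here $D$ multiplies a Fourier mode by its wave number $k$, and $G,\Gamma>0$ measure gravity and surface tension. The quartic part $H_4$ is independent of time, and its form will not matter. Free waves have $\omega_k^2=Gk+\Gamma k^3$. We take the forcing period to be $2\pi$ and $\omega_1=m/2$, and define $\kappa_j$ by $2\omega_{\kappa_j}=j$. A mode $X=(h,\Phi)$ is measured in the energy norm $[(G+\Gamma k^2)|h|^2+k|\Phi|^2]^{1/2}$. Its linear propagator ${\cal U}_k(t,t')$, $t\ge t'$, is $e^{-\gamma k^2(t-t')}$ times an undamped propagator of determinant one.

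Two critical standing waves $A_ju(t)e^{i{\bf k}_j\cdot{\bf x}}+c.c.$, with $|{\bf k}_j|=k_c$ and separated by an angle $\theta\ne60^\circ$ in $(0,90^\circ]$, obey
\begin{align}
\dot A_1=\lambda A_1+A_1\left(a|A_1|^2+b(\theta)|A_2|^2\right)
\label{eq:SW}
\end{align}
to cubic order. The Floquet mode $u$ is normalized to have the mean energy of a free standing wave of unit height. Let $[X,X']=h\Phi'-\Phi h'$, and let $v$ be the neutral Floquet mode at $k_c$ when the sign of $\gamma$ is reversed. Then $[u,v]$ is constant, and pairing with $v$ gives the solvability condition. For a triad with wave numbers $k_c,k_c,k$, the cubic part of $H$ is the trilinear form
\begin{align}
{\cal T}=-\tfrac{k^2}{2}h_3\Phi_1\Phi_2-k(k_c-\tfrac k2)\Phi_3(h_1\Phi_2+h_2\Phi_1).
\label{eq:T}
\end{align}
Let $X_3$ be the periodic response of mode $k$ to the source $(\partial{\cal T}/\partial\Phi_3,-\partial{\cal T}/\partial h_3)$ evaluated at $X_1=X_2=u$. With $\langle\cdot\rangle$ the time average, put
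\begin{align}
b_{\rm res}(k)=\langle{\cal T}(v,u,X_3)\rangle/[u,v].
\label{eq:bres}
\end{align}
The usual expansion gives
\begin{align}
b&=b_4+b_{\rm res}(2k_c\sin\tfrac\theta2)+b_{\rm res}(2k_c\cos\tfrac\theta2),\nonumber\\
a&=a_4+\tfrac12b_{\rm res}(2k_c).
\label{eq:ab}
\end{align}
The terms $a_4,b_4$ come from $H_4$. They are averages of fixed forms, cubic in $u$ and linear in $v/[u,v]$.

These expressions limit what any forcing can do. Say that a periodic forcing at onset has \emph{margin} $K$ at the angle $\theta$ if $k_c\in[1/K,K]$, $\|{\cal U}_{k_c}\|\le K$, and $\|{\cal U}_k\|\le Ke^{-\gamma(t-t')/K}$ for both triad wave numbers. Periodicity then gives $\max\|u\|\le K\min\|u\|$, so $u$ is bounded above and below. The projection $X\mapsto u[X,v]/[u,v]$ is a limit of propagators, so $v/[u,v]$ is bounded too. Duhamel's formula gives $X_3={\cal O}(\gamma^{-1})$. Hence, for $\gamma\le1$ and any waveform,
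\begin{align}
|b(\theta)|\le C/\gamma ,
\label{eq:upper}
\end{align}
where $C$ depends only on $K,\theta,G$ and $\Gamma$.

To approach this bound, fix an integer $J\ge2$ and a nonnegative envelope $w(t)=\sum_{|j|\le N}w_je^{ijt}$ with real $w_j=w_{-j}$. By the Fej\'er-Riesz theorem, $w=|\sum_{j=0}^Nc_je^{ijt}|^2$ with real $c_j$. The forcing is
\begin{align}
F&=2f_m\cos mt+F_0(t)+\dot V(t),\nonumber\\
V&=\sqrt{2\epsilon}\,\sum_{j=0}^Nc_j\sin(p+j)t .
\label{eq:F}
\end{align}
The term $F_0=\sum_{0<|j|\le JN}g_je^{ijt}$, with real $g_j=g_{-j}={\cal O}(\epsilon)$, is chosen below. We take $0\le f_m\le2m\gamma$ and let $\gamma\to0$ with
\begin{align}
\epsilon^{J+1}\ll\gamma\ll\epsilon^2,\qquad p\ge\gamma^{-3/2},\quad p\in\mathbb Z .
\label{eq:scal}
\end{align}
Constants below are independent of $\gamma,\epsilon$ and $p$, and are locally uniform in $G$ and $\Gamma$.

We first treat very short and very long waves. Put $\Psi=\Phi+Vh$. The energy norm of $(h,\Psi)$ is equivalent to that of $(h,\Phi)$, uniformly in $k$. The undamped linear equations become
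\begin{align}
\dot h=k\Psi-kVh,\quad \dot\Psi=-(\hat G+\Gamma k^2+kV^2)h+kV\Psi ,
\label{eq:lin}
\end{align}
with $\hat G=G+F_0+2f_m\cos mt$. For $k\ge1/\gamma$ the energy changes at a relative rate ${\cal O}(\sqrt\epsilon\,k)=o(\gamma k^2)$, so damping prevails.

For small $k$, use (\ref{eq:lin}) with $V$ replaced by the zero-mean integral of all of $F$, so that $\hat G=G$. In the variables $(h,\sqrt k\,\Psi)$ the logarithm of the period map is traceless and equals
\begin{align*}
2\pi\sqrt k\left[\begin{pmatrix}0&1\\-G&0\end{pmatrix}+{\cal O}(\sqrt k)\right].
\end{align*}
The period map thus preserves a quadratic form close to $Gh^2+k\Psi^2$. The undamped propagator is therefore uniformly bounded for $k$ below some fixed $k_0$.

For $k_0\le k\le1/\gamma$ we remove the carrier. Let $Y_1={\cal O}(\sqrt\epsilon/p)$ and $Y_2={\cal O}(\epsilon/p)$ be the zero-mean integrals of $V$ and $V^2-\epsilon w$. Set $\tilde h=e^{kY_1}h$ and $\tilde\Psi=e^{-kY_1}\Psi+kY_2\tilde h$. Then
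\begin{align*}
\dot{\tilde h}&=ke^{2kY_1}(\tilde\Psi-kY_2\tilde h),\\
\dot{\tilde\Psi}&=-(\hat G+\Gamma k^2+kV^2)e^{-2kY_1}\tilde h
+k(V^2-\epsilon w)\tilde h+kY_2\dot{\tilde h}.
\end{align*}
Dropping $Y_1$ and $Y_2$ changes the generator, in the energy norm, by ${\cal O}(k\omega_k|Y_1|+k^2|Y_2|)={\cal O}(\sqrt\epsilon\,\gamma k^2)$. What remains is Hill's equation,
\begin{align}
&\ddot{\tilde h}+(U+2kf_m\cos mt)\tilde h=0,\nonumber\\
&U=\omega_k^2+q,\qquad q=kF_0+\epsilon k^2w .
\label{eq:hill}
\end{align}

We now choose $F_0$ to close the tongues of $U$ through order $\epsilon^J$. For $R(t)=\sum_{|j|\le JN}r_je^{ijt}$, with $r_0=1$ and $r_{-j}=r_j$, define
\begin{align*}
\rho=\dddot R+4U\dot R+2\dot UR .
\end{align*}
This function is odd. Its harmonics $1\le j\le JN$ vanish when
\begin{align}
(4\omega_k^2-j^2)r_j+2q_j+2\sum_{l\ne0}\Big(1+\frac lj\Big)q_{j-l}r_l=0,
\label{eq:r}
\end{align}
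where $q_j=kg_j+\epsilon k^2w_j$. Regard $\epsilon$ and $g=(g_j)$ as independent small parameters. Away from the points $\kappa_j$, Eq.~(\ref{eq:r}) has a unique small solution. This holds uniformly as $k\to\infty$, because $q/\omega_k^2\to0$.

Near $\kappa_j$, eliminate every unknown except $r_j$. This leaves one equation ${\cal A}_jr_j={\cal B}_j$, with coefficients analytic in $(k,\epsilon,g)$:
\begin{align*}
{\cal A}_j&=4\omega_k^2-j^2+{\cal O}(|\epsilon|+|g|),\\
{\cal B}_j&=-2q_j+{\cal O}(|\epsilon|^2+|g|^2).
\end{align*}
Each ${\cal A}_j$ has one simple zero in $k$, and we require ${\cal B}_j$ to vanish there. These $JN$ conditions read $g_j+\epsilon\kappa_jw_j={\cal O}(|\epsilon|^2+|g|^2)$. The implicit function theorem gives a unique analytic solution $g(\epsilon)$, for which
\begin{align}
q_j=\epsilon w_j\,k(k-\kappa_j)+{\cal O}(\epsilon^2),\qquad j\ge1 .
\label{eq:q}
\end{align}
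The quotients ${\cal B}_j/{\cal A}_j$ now have no poles. So $R$ is analytic in $\epsilon$ on a fixed disk, and $R=1+{\cal O}(\epsilon)$ uniformly for $k\ge k_0$. If $w$ contains only multiples of $n$, the construction can be restricted to those harmonics, and $F_0$ contains only multiples of $n$ as well.

The coefficients of $\epsilon^l$ in $q$ and $R$ are trigonometric polynomials of degree at most $lN$. To see this, assume it below order $l$ and take $j>lN$. At order $\epsilon^l$, Eq.~(\ref{eq:r}) reduces to $(4\omega_k^2-j^2)r_j^{(l)}+2kg_j^{(l)}=0$. Setting $k=\kappa_j$ gives $g_j^{(l)}=0$, and then $r_j^{(l)}=0$.

Now $\rho$ consists of the harmonics above $JN$ of $4q\dot R+2\dot qR$. It therefore vanishes through order $\epsilon^J$, and it is ${\cal O}(k^2)$ on the disk. The Schwarz lemma gives $\rho={\cal O}(\epsilon^{J+1}k^2)$.

The function $P=R\ddot R/2+UR^2-\dot R^2/4$ equals $\omega_k^2[1+{\cal O}(\epsilon)]$ and satisfies $\dot P=R\rho/2$. Define
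\begin{align*}
y=\sqrt R\,\exp\Big(i\sqrt{\langle P\rangle}\int_0^t\frac{dt'}{R}\Big),\qquad
\nu_k=\sqrt{\langle P\rangle}\,\langle R^{-1}\rangle .
\end{align*}
Differentiation shows that
\begin{align}
\ddot y+Uy=(P-\langle P\rangle)\,y/R^2={\cal O}(\epsilon^{J+1}k^2).
\label{eq:y}
\end{align}
The vector $E_k=e^{-i\nu_kt}(y,\dot y/k)$ is periodic. For bounded $k$ we have $E_k=(1,i\omega_k/k)+{\cal O}(\epsilon)$ and $\nu_k=\omega_k+{\cal O}(\epsilon)$, the latter also after differentiating in $k$.

Write a real solution as $(\tilde h,\tilde\Psi)=ZE_k+c.c.$ Up to a factor depending only on $k$, $|Z|$ is uniformly equivalent to the energy norm. Restoring the damping and all remainders gives, for $k_0\le k\le1/\gamma$,
\begin{align}
\dot Z={}&(i\nu_k-\gamma k^2)Z+\frac{ikf_m}{\omega_k}\cos(mt)(Z+\bar Z)\nonumber\\
&+o(\gamma k^2)|Z| .
\label{eq:Z}
\end{align}
Thus the ${\cal O}(\epsilon)$ forcing has left only a frequency shift.

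The onset follows from (\ref{eq:Z}). Above a fixed wave number the $f_m$ term is smaller than $\gamma k^2/4$. Below it, put $\delta=\nu_k-m/2$. In the frame rotating at $\nu_k$, the $f_m$ term oscillates at frequencies $\pm m$ and $\pm m-2\nu_k$. For $|\delta|\ge C\gamma$ a near-identity transformation reduces it to ${\cal O}(\gamma^2/|\delta|)$, which is again below $\gamma k^2/4$ if $C$ is large. For $|\delta|\le C\gamma$, the amplitude $\zeta=Ze^{-imt/2}$ has the period map of
\begin{align}
\dot\zeta=(i\delta-\gamma)\zeta+i(f_m/m)\bar\zeta ,
\label{eq:crit}
\end{align}
up to $o(\gamma)$. The growth rates are $-\gamma\pm(f_m^2/m^2-\delta^2)^{1/2}+o(\gamma)$. Onset is therefore at $f_m=m\gamma+o(\gamma)$ and $\delta=o(\gamma)$.

The critical wave number is unique. Indeed, the trace ${\rm Tr}$ of the period map of (\ref{eq:lin}) tends to $2\cos2\pi\omega_k$ uniformly for complex $k$ near 1. So $(-1)^m{\rm Tr}-2\cosh2\pi\gamma k^2$, whose sign decides stability, is strictly concave there. At onset the two rates are separated by order $\gamma$ for $|\delta|\le\gamma/2$, and both have real part below a negative multiple of $\gamma$ for $\gamma/2\le|\delta|\le C\gamma$. Collecting all ranges of $k$, we have $k_c=1+{\cal O}(\epsilon)$ and
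\begin{align}
\|{\cal U}_k(t,t')\|\le
\begin{cases}
C&\text{for all }k>0,\\
Ce^{-\gamma k^2(t-t')/2}&\text{for }|k-k_c|\ge C\gamma .
\end{cases}
\label{eq:A}
\end{align}
No second mode is near threshold, and no mode undergoes large transient growth.

We turn to the cubic coefficients. Let $e_c=e^{imt/2}E_{k_c}$. The amplitude $\zeta$ of a neutral mode varies by ${\cal O}(\gamma)$ over a period, and its phase is fixed by (\ref{eq:crit}), with $\gamma$ reversed for $v$. In the variables $(h,\Psi)$, therefore,
\begin{align*}
u={\rm Re}(z_ue_c)+{\cal O}(\gamma),\qquad v={\rm Re}(z_ve_c)+{\cal O}(\gamma),
\end{align*}
with constants $z_u\to e^{i\pi/4}$ and $z_v\to ie^{i\pi/4}$. It follows that $[u,v]\to-m/2$ and $a_4,b_4={\cal O}(1)$.

Let the third wave number $k$ tend to a positive limit. If $\omega_k$ tends to a noninteger, no Floquet multiplier of that mode is near 1, and $b_{\rm res}={\cal O}(1)$. Suppose instead that $\omega_k$ tends to an integer $\Omega\ne m/2,\,m$. Put
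\begin{align*}
\Delta=(\nu_k-\Omega)/(\gamma k^2),\qquad e=e^{i\Omega t}E_k .
\end{align*}

We need the average of ${\cal T}$ on $e$ and two factors taken from $\{e_c,\bar e_c\}$. Their frequencies are $(\varpi_1,\varpi_2,\varpi_3)=(\pm m/2,\pm m/2,\Omega)$, with nonzero sum $n\in\{\Omega+m,\Omega,\Omega-m\}$. Substitute $\Phi=\Psi-Vh$ in (\ref{eq:T}). Up to ${\cal O}(1/p)$, the terms linear in $V$ average to zero and $V^2$ may be replaced by $\epsilon w$. To leading order the $V^2$ term is $-\epsilon w(2k-k^2/2)h_1h_2h_3$. On unit waves of frequencies $\sigma_j$ and wave numbers $(k_1,k_2,k_3)=(1,1,k)$, the part without $V$ has amplitude
\begin{align*}
T=\tfrac{k^2}2\sigma_1\sigma_2+(1-\tfrac k2)\sigma_3(\sigma_1+\sigma_2).
\end{align*}
Since $n\ne0$, this part has a mean at order $\epsilon$ only through the sideband $\varpi_j-n$ of one wave. By (\ref{eq:q}) and (\ref{eq:y}), that sideband has amplitude
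\begin{align*}
-\epsilon w_n\frac{k_j(k_j-\kappa_{|n|})}{n(2\varpi_j-n)}+o(\epsilon).
\end{align*}
The denominators are nonzero because $\Omega\ne0,m$. The required average is thus $\epsilon w_nM+o(\epsilon)$, where
\begin{align}
M=-\sum_{j=1}^3\frac{k_j(k_j-\kappa_{|n|})}{n(2\varpi_j-n)}\,T_j-2k+\frac{k^2}2 .
\label{eq:M}
\end{align}
Here $T_j$ is $T$ with $\sigma_j=\varpi_j-n$ and $\sigma_l=\varpi_l$ for $l\ne j$.

Denote the three cases of $M$ by $M_+,M_0,M_-$, and put $\mu_\pm=w_{\Omega\pm m}M_\pm$ and $\mu_0=w_\Omega M_0$. Since $\gamma=o(\epsilon)$,
\begin{align*}
\langle{\cal T}(u,u,e)\rangle&=\tfrac\epsilon4[i(\mu_+-\mu_-)+2\mu_0]+o(\epsilon),\\
\langle{\cal T}(v,u,e)\rangle&=-\tfrac\epsilon4(\mu_++\mu_-)+o(\epsilon).
\end{align*}
Write $X_3=\xi(t)e+c.c.$, again in the tilde variables. By (\ref{eq:Z}),
\begin{align*}
\dot\xi=-\gamma k^2(1-i\Delta)\xi+\gamma{\cal E}(t)\xi+S(t).
\end{align*}
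The operator ${\cal E}$ is bounded and real-linear, and its mean is $o(1)$ because $2\Omega\ne m$. The source $S={\cal T}(u,u,\bar e)/[e,\bar e]$ is bounded, and the constant $[e,\bar e]$ tends to $-2i\Omega/k$. Split $\xi$ into its mean $\xi_0$ and a zero-mean part. The latter is ${\cal O}(1+\gamma|\xi_0|)$, since $\gamma\Delta\to0$. Averaging the equation then gives
\begin{align*}
\gamma k^2(1-i\Delta)\xi_0=\langle S\rangle+o(\gamma)|\xi_0|+{\cal O}(\gamma),
\end{align*}
and hence
\begin{align*}
\xi_0=\frac{\epsilon}{8\Omega k\gamma}\,\frac{\mu_+-\mu_-+2i\mu_0}{1-i\Delta}+o(\epsilon/\gamma).
\end{align*}
The zero-mean part adds only ${\cal O}(1)=o(\epsilon^2/\gamma)$ to (\ref{eq:bres}). We arrive at
\begin{align}
b_{\rm res}=\frac{\epsilon^2}{\gamma}\left[\frac{(\mu_++\mu_-)(\mu_+-\mu_--2\Delta\mu_0)}{8m\Omega k\,(1+\Delta^2)}+o(1)\right].
\label{eq:B}
\end{align}
The sign rules of \cite{PTS} persist: $\mu_+$ alone enhances, $\mu_-$ alone suppresses, and $\mu_0$ alone does nothing at this order. The prefactor, however, now diverges as $\gamma\to0$.

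It remains to show that the cancellation has not also removed $M_+$. We prove that $M_+<0$ whenever $\Gamma\ge G$ and $0<k\le\sqrt2$. This range of $k$ covers every angle, through $k=2\sin(\theta/2)$. Put $x=2\Omega/m<2$, $s=\Gamma/(G+\Gamma)\ge1/2$, and $\kappa=\kappa_{m+\Omega}$. Equation (\ref{eq:M}) becomes
\begin{align}
M_+={}&\frac{\kappa-1}{2+x}\Big[k^2\frac{1+x}x+(2-k)x\Big]\nonumber\\
&+\frac{(\kappa-k)\,k(8-4k-k^2)}{2(2+x)(2-x)}-2k+\frac{k^2}2 .
\label{eq:Mp}
\end{align}
The increasing cubic $z(1-s+sz^2)$ takes the values $1$, $x^2$ and $(1+x/2)^2$ at $z=1,k,\kappa$. Taking differences and using $\kappa>1$ gives
\begin{align*}
\kappa-1\le\frac{x(4+x)}{4(1+2s)},\qquad
\kappa-k\le\frac{(2-x)(2+3x)}{4[1+s(k+k^2)]}.
\end{align*}
Hence $M_+/k\le I_1+I_2-2+k/2$, where
\begin{align*}
I_1&=\frac{4+x}{4(2+x)}\,\frac{k(1+x)+(2-k)(1-s+sk^2)}{1+2s},\\
I_2&=\frac{2+3x}{2+x}\,\frac{8-4k-k^2}{8[1+s(k+k^2)]}.
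\end{align*}
For $k\le1$ we have $x\le1$ and $(2-k)(1-s+sk^2)\le(2-k)(1+k^2)/2\le1$. Therefore
\begin{align*}
I_1\le\tfrac14+\tfrac k2,\qquad
I_2\le\tfrac53\,\tfrac{2-k}{2+k}\le\tfrac53-\tfrac{10k}9 .
\end{align*}
For $1\le k\le\sqrt2$ we have $1\le x<2$ and $(1-s+sk^2)/(1+2s)\le3/4$. Therefore
\begin{align*}
I_1\le\tfrac58+\tfrac{5k}{16},\qquad I_2\le\tfrac78-\tfrac k2 .
\end{align*}
In both cases $I_1+I_2<2-k/2$, which proves the claim.

Now let $\Gamma\ge G$, and choose integers $n>m$ such that the mode $\Omega=n-m$ has $k<\sqrt2$. Assume that $k\ne1$ and that the companion triad, with $k'=\sqrt{4-k^2}$, has $\omega_{k'}\ne m$. Take $w=1+\cos nt$, so that
\begin{align*}
V=\sqrt\epsilon\,[\sin pt+\sin(p+n)t].
\end{align*}
The forcing then has the $J+3$ frequencies $(m,n,2n,\ldots,Jn,p,p+n)$. The companion triad contributes $o(\epsilon^2/\gamma)$, because its frequency is either a noninteger or has $\mu_\pm=0$. At the angle where $\nu_k=\Omega$,
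\begin{align}
b=\frac{M_+^2+o(1)}{32\,m\Omega k}\;\frac{\epsilon^2}{\gamma}>0 .
\label{eq:main}
\end{align}
The choice $\epsilon=\gamma^{(1-\beta)/2}$ satisfies (\ref{eq:scal}) for $0<\beta<(J-1)/(J+1)$, and gives $b\sim\gamma^{-\beta}$. By (\ref{eq:A}), the margin is independent of $\gamma$. Since $J$ is arbitrary, the exponent in (\ref{eq:upper}) is sharp. As $n/m$ varies at fixed $\Gamma/G$, the limiting angles are dense in $(0,90^\circ)$. Table~\ref{tab} compares these results with the earlier ones.

\begin{table}
\caption{\label{tab}Order of the enhancing contribution at a fixed stability margin as $\gamma\to0$. The first row is from \cite{PTS,TPS}. The next three follow from (\ref{eq:main}), and the last is (\ref{eq:upper}).}
\begin{tabular}{ll}
\hline\hline
Forcing frequencies & Enhancement\\
\hline
any fixed set, $|f_u|\sim\gamma$ & ${\cal O}(\gamma)$\\
\hline
$(m,n,2n,p,p+n)$ & $\gamma^{-\beta}$, $0<\beta<1/3$\\
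$(m,n,2n,3n,p,p+n)$ & $\gamma^{-\beta}$, $0<\beta<1/2$\\
$(m,n,\ldots,Jn,p,p+n)$ & $\gamma^{-\beta}$, $0<\beta<\frac{J-1}{J+1}$\\
\hline
arbitrary & at most $C\gamma^{-1}$\\
\hline\hline
\end{tabular}
\end{table}

Our first example is the $(6,7)$ resonance associated with the superlattice pattern of \cite{KPG}. We take $G=1.5$ and $\Gamma=7.5$, as in \cite{STS}. The $\Omega=1$ mode has $k\simeq0.384$, so $\theta\simeq22^\circ$, and $\kappa_7\simeq1.121$. Equation (\ref{eq:Mp}) gives $M_+\simeq-0.41$. Forcing with $(6,7,14,p,p+7)$ therefore yields $b\simeq2.2\times10^{-3}\epsilon^2/\gamma$. The direct component at frequency 7 has amplitude $|g_7|\simeq0.56\,\epsilon$. Without the carrier, that component would destabilize the surface as soon as it exceeded $7\kappa_7\gamma\simeq7.8\,\gamma$.

A large positive $b$ by itself makes rhombs subcritical. Our second example shows that $a$ can be enlarged at the same time. Take $m=6$, $G=4/3$ and $\Gamma=23/3$, so that $\omega_2=8$. An ${\cal O}(\epsilon)$ adjustment of $G$, with $G+\Gamma=9$, sets $\Delta=o(1)$ for the mode $2k_c$. Let
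\begin{align*}
w=1+2w_2\cos2t+2w_7\cos7t,\qquad |w_2|+|w_7|\le\tfrac12 .
\end{align*}
The mode $2k_c$ then has only $\mu_-\ne0$, and (\ref{eq:M}) gives $M_-=-\frac{23}{28}(1+3\kappa_2)$. The $\Omega=1$ mode, at $k=\kappa_2\simeq0.395$ and $\theta\simeq23^\circ$, has only $\mu_+\ne0$. Its companion has $\omega_{k'}\simeq7.77$ and is not resonant. To leading order,
\begin{align*}
a=-\frac{w_2^2M_-^2}{1536}\,\frac{\epsilon^2}\gamma,\qquad
b=\frac{w_7^2M_+^2}{48\kappa_2}\,\frac{\epsilon^2}\gamma .
\end{align*}
The ratio $b/|a|$ is set by $w_7/w_2$ and can take any positive value. When it is below one, rhombs at this angle bifurcate supercritically and are stable within (\ref{eq:SW}), while stripes are unstable. The nonresonant terms play no role at leading order.

The ${\cal O}(\gamma)$ ceiling on triad enhancement is thus a consequence of forcing at fixed frequencies, and the true exponent is $-1$. Whether the order $\gamma^{-1}$ itself is attained by an enhancing triad at a general angle remains open. The price of the construction is a large acceleration, of order $\sqrt\epsilon\,p$, although the velocity of the container stays small. For $p\sim\gamma^{-3/2}$ the waves resonant with the carrier have $\gamma k^2/\omega_k\sim\gamma^{1/2}$, so they still satisfy the weak damping assumption of the model. Our results concern the linear stability and the cubic coefficients of the Zhang-Vi\~nals equations at onset. We have not determined how far above onset (\ref{eq:SW}) applies, or how viscous streaming driven by the carrier affects the Navier-Stokes problem. The cancellation requires only two pumps with different wave number dependence, so it may also be of use in other parametrically driven media.

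\end{document}
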